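\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\mathtt{diff}}
\newcommand{\ARRAY}{\mathtt{ARRAY}}
\newcommand{\INDEX}{\mathtt{INDEX}}
\newcommand{\ELEM}{\mathtt{ELEM}}
\newcommand{\AXDIFF}{\mathcal{AX}_{\diff}}
\newcommand{\cM}{\mathcal{M}}

\title{A Short Proof of Quantifier-free Interpolation\\ for Arrays with $\diff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruttomesso, Ghilardi and Ranise showed that the extensional theory of
arrays has quantifier-free interpolants once a Skolem function $\diff$
is added for the extensionality axiom. They proved existence by
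amalgamating models and, separately, obtained an algorithm by rewriting.

We derive both conclusions from one elementary argument. The interpolant
is written down directly, as a finite disjunction of equality patterns
among shared terms, and is verified by gluing two finite families of
arrays. The proof uses no amalgamation criterion, compactness, rewriting
or proof calculus, and no interpolation theorem for another theory.
\end{abstract}

\section{Introduction}

By Craig's theorem~\cite{Cra57}, the inconsistency of two first-order
formulae $A$ and $B$ can be explained in their shared vocabulary: some
consequence of $A$ in that vocabulary, an \emph{interpolant}, already
contradicts $B$. Model checkers use interpolants to approximate sets of
reachable states~\cite{McM03}, and usually need them to be
quantifier-free. In the extensional theory of arrays this cannot always
be achieved~\cite{KMZ06}. The standard counterexample, due to Jhala, is
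\begin{equation}\label{eq:jhala}
\begin{aligned}
 A &\equiv x=wr(y,i,e),\\
 B &\equiv rd(x,j)\neq rd(y,j)\wedge rd(x,k)\neq rd(y,k)\wedge j\neq k .
\end{aligned}
\end{equation}
An interpolant must say that $x$ and $y$ differ in at most one place, but
no shared term denotes an index.

Bruttomesso, Ghilardi and Ranise~\cite{BGR12} added a function $\diff$
which selects an index where two distinct arrays differ. Their main
theorem is that the resulting theory $\AXDIFF$ admits quantifier-free
interpolation. Other interpolation procedures were later given by Totla
and Wies~\cite{TW16} and by Hoenicke and Schindler~\cite{HS18}.

\subsection{Contributions}

We give a self-contained proof of this theorem, covering both the
existence of interpolants \cite[Theorem~3.3]{BGR12} and their computation
\cite[Theorem~6.3]{BGR12}.

Given a model of $A$, we choose a finite set of shared terms and record
which of them are equal. We show that if this record is consistent with
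$B$, then so is $A$. Only finitely many records can arise, so their
disjunction is an interpolant.

The delicate point in combining a model of $A$ with a model of $B$ is that
a private array of one might become equal to a private array of the other,
which could give $\diff$ two conflicting values. We exclude this by a
single condition on the model of $A$, called \emph{saturation}. It is
reached by naming at most one new array for each subterm of $A$. The
ingredients that we borrow from earlier work are credited where they
appear and in Section~\ref{sec:related}.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains
the whole proof of the interpolation theorem. Section~\ref{sec:algo} shows
that the interpolant can be computed and gives examples.
Section~\ref{sec:related} compares the proof with the earlier ones.

\section{Formal preliminaries}\label{sec:prelim}

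The theory $\AXDIFF$ has sorts $\ARRAY$, $\INDEX$ and $\ELEM$, and function
symbols $rd$, $wr$ and $\diff$. Its axioms are the universal closures of
\begin{align}
 & rd(wr(x,i,e),i)=e, \notag\\
 & i\neq j\to rd(wr(x,i,e),j)=rd(x,j), \notag\\
 & x\neq y\to rd(x,\diff(x,y))\neq rd(y,\diff(x,y)). \label{ax:diff}
\end{align}
A \emph{model} is a model of these axioms together with an assignment to
the variables; satisfiability and entailment refer to such models. We write
$t^\cM$ for the value of a term $t$ in $\cM$, and $S^\cM$ for the set of
values of a set $S$ of terms. The sign $\equiv$ denotes syntactic identity.
We shorten $rd(a,i)$ to $a[i]$. For lists $J$ of indexes and $L$ of
elements of equal length, $wr(a,J,L)$ is the result of writing the members
of $L$ in turn at the corresponding members of $J$. Arrays $a,b$
\emph{differ at} $i$ if $a[i]\neq b[i]$, and \emph{agree outside} a set of
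indexes if they differ at no other index. By~\eqref{ax:diff}, arrays that
differ nowhere are equal.

Any two non-empty sets are the indexes and elements of a \emph{standard
model}. Its arrays are all functions from the first set to the second,
$rd$ is application, and $wr$ is update at one point. We may prescribe
$\diff$ on any set of pairs, subject to~\eqref{ax:diff}. For each remaining
pair we choose an index where the two functions differ, or any index if
they are equal.

Let $A,B$ be quantifier-free formulae. A term or formula is
\emph{$AB$-common} if each of its variables occurs in both $A$ and $B$. A
\emph{quantifier-free interpolant} for $A,B$ is an $AB$-common
quantifier-free formula $\theta$ such that $A$ entails $\theta$ and
$\theta\wedge B$ is unsatisfiable. The theory \emph{admits quantifier-free
interpolation} if such a $\theta$ exists whenever $A\wedge B$ is
unsatisfiable.

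\section{Quantifier-free Interpolation for Arrays with $\diff$}
\label{sec:main}

Fix quantifier-free formulae $A$ and $B$, each with at most $n$ occurrences
of $wr$. Let $m$ be the number of subterms of $A$ of sort $\ARRAY$.

\subsection{Choosing the shared terms}

We use the iterated $\diff$ terms of~\cite{TW16}. For array terms $a,b$ put
\[
 a_0\equiv a,\qquad \diff_k(a,b)\equiv\diff(a_k,b),\qquad
 a_{k+1}\equiv wr\bigl(a_k,\diff_k(a,b),b[\diff_k(a,b)]\bigr).
\]

\begin{lemma}\label{lem:diff}
In any model, the values of $\diff_0(a,b),\dots,\diff_n(a,b)$ include
either all the indexes at which $a$ and $b$ differ, or $n+1$ such indexes.
\end{lemma}

\begin{proof}
Let $D_k$ be the set of indexes at which $a_k$ and $b$ differ. Then
$D_{k+1}=D_k\setminus\{\diff_k(a,b)\}$, and by~\eqref{ax:diff} we have
$\diff_k(a,b)\in D_k$ unless $D_k$ is empty. So either $D_{n+1}$ is empty,
or $n+1$ distinct members of $D_0$ have been removed.
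\end{proof}

\begin{definition}\label{def:frame}
A \emph{frame} is a finite set $S$ of $AB$-common terms which contains the
common variables, and whose sets $X,J,E$ of array, index and element terms
satisfy
\[
 \diff_k(c,c')\in J\quad\text{and}\quad c[j]\in E
 \qquad\text{for all } c,c'\in X,\ 0\le k\le n,\ j\in J .
\]
The frame is \emph{saturated} in a model $\cM$ if $X^\cM$ contains every
value $a$ of an array subterm of $A$ such that
\begin{equation}\label{eq:sat}
 a \text{ agrees outside } J^\cM \text{ with a member of } X^\cM,
 \quad\text{and}\quad a[j]\in E^\cM \text{ for all } j\in J^\cM .
\end{equation}
We let $\delta(\cM,S)$ be the conjunction of all equalities and
disequalities between terms of $S$ that are true in $\cM$.
\end{definition}

Every finite set of $AB$-common terms generates a frame: add the common
variables, then the required $\diff_k$ terms, then the required reads. To
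\emph{extend} a frame is to add one term $wr(c,J,L)$ and pass to the
generated frame; here $c\in X$, the set $J$ is listed in a fixed order, and
$L$ is a list of terms from $E$. Call a frame \emph{admissible} if it is
obtained from the least frame by at most $m$ extensions. There are finitely
many admissible frames.

\begin{lemma}\label{lem:sat}
In every model, some admissible frame is saturated.
\end{lemma}

\begin{proof}
Start from the least frame. If the current frame is not saturated, some
array subterm of $A$ has a value $a\notin X^\cM$ satisfying~\eqref{eq:sat}.
That condition makes $a$ the value of a term $wr(c,J,L)$ as above, and we
extend the frame by this term. Each of the $m$ array subterms of $A$ causes
at most one extension.
\end{proof}

\subsection{Gluing two models}

\begin{lemma}\label{lem:glue}
Let the frame $S$ be saturated in a model $\cM_0$ of $A$. If
$\delta(\cM_0,S)\wedge B$ is satisfiable, then so is $A\wedge B$.
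\end{lemma}

\begin{proof}
Let $\cM_1$ be a model of $\delta(\cM_0,S)\wedge B$. The two models satisfy
the same equalities between terms of $S$. After renaming the members of
$\cM_1$, we may therefore assume that each term of $S$ has the same value
in both models, and that the models have no other members in common. From
now on $X,J,E$ denote the sets of these values. Since $S$ is a frame, the
models give the same values to $c[j]$ and to $\diff(c,c')$ for $c,c'\in X$
and $j\in J$.

Put $A_0\equiv A$ and $A_1\equiv B$. For $s=0,1$, let $I_s$ be the set of
indexes of $\cM_s$, and let $V_s$ consist of $X$ and the values in $\cM_s$
of the array subterms of $A_s$. Thus $I_0\cap I_1=J$ and $V_0\cap V_1=X$.

\smallskip\noindent\emph{Step 1: the graph of writes.}
Make $V_0\cup V_1$ an undirected graph, as in~\cite{CH15}: for each subterm
$wr(t,i,e)$ of $A_s$, join the values in $\cM_s$ of $t$ and $wr(t,i,e)$ by
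an \emph{$s$-edge}. We claim that
\begin{equation}\label{eq:agree}
 \text{if $c,c'\in X$ are connected, they agree outside $J$ in both models.}
\end{equation}
A path can switch between $0$-edges and $1$-edges only at a vertex of $X$,
so it suffices to consider a simple path of $s$-edges. It has at most $n$
edges. Hence $c,c'$ differ at no more than $n$ indexes in $\cM_s$, and in
particular at no more than $n$ indexes of $J$. The latter then holds in
both models, and Lemma~\ref{lem:diff} gives~\eqref{eq:agree}.

\smallskip\noindent\emph{Step 2: extending the arrays.}
We build a standard model $\cM$. Its indexes are those of $I_0\cup I_1$ and
one new index $*$. Its elements are those of $\cM_0$ and $\cM_1$, together
with the connected components of the graph. For a component $K$ and an
index $i\notin J$ put
\[
 f_K(i)=\begin{cases}
  c[i] & \text{if $i\neq *$ and there is some $c\in K\cap X$,}\\
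  K    & \text{otherwise.}
 \end{cases}
\]
Here $c[i]$ is read in the one model that contains $i$, and
by~\eqref{eq:agree} it does not depend on the choice of $c$. For $a\in V_s$
in the component $K$, define an array $\hat a$ of $\cM$ by
\[
 \hat a(i)=\begin{cases}
  a[i], \text{ read in } \cM_s, & \text{if } i\in I_s,\\
  f_K(i) & \text{otherwise.}
 \end{cases}
\]
For $a\in X$ both choices of $s$ give the same function, namely $a[i]$ on
$J$ and $f_K(i)$ outside $J$.

\smallskip\noindent\emph{Step 3: the map $a\mapsto\hat a$ is injective.}
Distinct members of the same $V_s$ differ at an index of $I_s$. So suppose
that $\hat a=\hat b$ with $a\in V_0\setminus X$ and $b\in V_1\setminus X$.
Evaluating at $*$ shows that $a$ and $b$ lie in the same component $K$. A
path between them must pass through some $c\in X$. For
$i\in I_0\setminus J$ we have
\[
 a[i]=\hat b(i)=f_K(i)=c[i].
\]
For $j\in J$, the element $a[j]=b[j]$ belongs to both models, hence to $E$.
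So $a$ satisfies~\eqref{eq:sat} in $\cM_0$, and saturation gives $a\in X$,
a contradiction.

\smallskip\noindent\emph{Step 4: both formulae hold.}
For $a,b\in V_s$ prescribe $\diff^\cM(\hat a,\hat b)=\diff^{\cM_s}(a,b)$.
This is unambiguous by Step~3 and because the two models agree on pairs
from $X$. It respects~\eqref{ax:diff} because $\hat a,\hat b$ coincide with
$a,b$ on $I_s$. Give each variable of $A_s$ its value in $\cM_s$, with a
hat if it is an array. The common variables are in $S$, so there is no
conflict.

By induction, every subterm of $A_s$ has the same value in $\cM$ as in
$\cM_s$, with a hat if it is an array. For $rd$ and $\diff$ this holds by
definition. For a write, let $b=wr(a,i,e)$ be its value in $\cM_s$. Then
$a$ and $b$ lie in one component $K$. The functions $\hat b$ and
$wr(\hat a,i,e)$ both coincide with $b$ on $I_s$ and with $f_K$ elsewhere,
so they are equal. As $a\mapsto\hat a$ is injective, every atom of $A_s$
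keeps its truth value. Hence $\cM$ satisfies $A\wedge B$.
\end{proof}

\begin{theorem}\label{thm:main}
Quantifier-free interpolation holds for $\AXDIFF$. Explicitly, if
$A\wedge B$ is unsatisfiable, then a quantifier-free interpolant for $A,B$
is
\[
 \theta\equiv\bigvee\bigl\{\delta(\cM,S)\ \big|\ \cM\models A,\
 \text{$S$ is admissible and saturated in $\cM$}\bigr\}.
\]
\end{theorem}

\begin{proof}
There are finitely many admissible frames, each with finitely many equality
patterns, so $\theta$ is a finite formula. It is quantifier-free and
$AB$-common. By Lemma~\ref{lem:sat}, every model of $A$ satisfies one of
its disjuncts. By Lemma~\ref{lem:glue}, no disjunct is consistent with $B$.
\end{proof}

The formula $\theta$ depends on $B$ only through the common variables and
the bound $n$. One interpolant thus serves all formulae $B$ that contradict
$A$ and have these data.

\begin{remark}\label{rem:free}
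The proof also allows free function and predicate symbols, where a free
symbol counts as common if it occurs in both $A$ and $B$. Include in
$\delta(\cM,S)$ the true literals formed from common predicates and terms
of $S$. Add the following requirement to saturation: if
$g(u_1,\dots,u_r)$ is a subterm of $A$, with $g$ a common free symbol and
all $u_l^\cM\in S^\cM$, then $S$ contains a term $g(t_1,\dots,t_r)$ with
$t_l\in S$ and $t_l^\cM=u_l^\cM$. Count the addition of a term
$g(t_1,\dots,t_r)$, with $g$ common and all $t_l\in S$, as an extension,
and permit one further extension per subterm of $A$. Then
Lemma~\ref{lem:sat} holds as before.

In Step~4, interpret each free symbol as in $\cM_s$ on the argument tuples
at which it occurs in $A_s$, and arbitrarily elsewhere. By Step~3, a tuple
arising from both sides consists of values of terms of $S$, so the two
prescriptions agree on it. For universal theories, interpolation with free
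symbols is equivalent to strong amalgamation~\cite{BGR14}. We thus also
recover the strong amalgamation property observed in~\cite{BGR12}.
\end{remark}

\section{An Interpolation Algorithm for Arrays with $\diff$}\label{sec:algo}

\subsection{Computing the disjuncts}

To compute $\theta$ we only have to recognize its disjuncts. Terms are
stored with repeated subterms shared.

\begin{theorem}\label{thm:algo}
The formula $\theta$ of Theorem~\ref{thm:main} can be computed in time
$2^{N^{O(1)}}$, where $N$ is the total length of $A$ and $B$.
\end{theorem}

\begin{proof}
Saturation of $S$ is expressed by the quantifier-free formula
\[
 \sigma_S\equiv\bigwedge_{u}\bigwedge_{c\in X}
 \Bigl(\bigl(u=wr(c,J,u[J])\wedge\bigwedge_{j\in J}\bigvee_{e\in E}u[j]=e\bigr)
 \to\bigvee_{c'\in X}u=c'\Bigr),
\]
where $u$ ranges over the array subterms of $A$ and $u[J]$ is the list of
the terms $u[j]$. The algorithm runs through the admissible frames $S$ and
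the partitions of $S$ that respect sorts. It keeps the conjunction $\delta$
describing a partition iff $A\wedge\sigma_S\wedge\delta$ is satisfiable.
The conjunctions kept are exactly the disjuncts of $\theta$.

Take $n\le N$. An admissible frame has $|X|=O(N)$, $|J|=O(N^3)$ and
$|E|=O(N^4)$. It has $O(N^4)$ distinct subterms and at most
$|X|\cdot|E|^{|J|}$ extensions. So there are $2^{O(N^4\log N)}$
satisfiability tests, each of polynomial size.

Each test is in NP, by the following standard argument. Given a model of a
quantifier-free formula, keep the indexes that are values of its subterms
or of $\diff(u,v)$ for array subterms $u,v$. Keep the elements that are
values of subterms, or entries of array subterms at the kept indexes, and
keep at least one index and one element. Restriction to the kept indexes
preserves the reads and writes in the formula, and keeps distinct values of
array subterms distinct. This gives a polynomial-size table of values for
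the subterms. In it $rd$ and $wr$ are application and update, $\diff$ is
single-valued and obeys~\eqref{ax:diff}, and the formula is true.
Conversely, any such table extends to a standard model of the formula.
\end{proof}

\subsection{Two examples}

For the pair~\eqref{eq:jhala} take $n=1$. The least frame has $X=\{x,y\}$
and is saturated in every model of $A$. Write $d_k$ for $\diff_k(x,y)$.
Since $A$ allows only one difference between $x$ and $y$, every disjunct of
$\theta$ contains one of the equalities
\[
 d_0=d_1,\qquad x[d_0]=y[d_0],\qquad x[d_1]=y[d_1].
\]
By Lemma~\ref{lem:diff}, $B$ refutes all three.

The next pair, adapted from an example in~\cite{GGK21}, shows what
saturation is for:
\begin{align*}
 A&\equiv b=wr(a,i,e)\wedge a\neq b\wedge \diff(wr(c,i,e),c)=k,\\
 B&\equiv b=wr(a,i',e')\wedge \diff(wr(c,i',e'),c)\neq k .
\end{align*}
The term $wr(c,i,e)$ is not $AB$-common. In a model of $A$, however,
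$i=\diff(a,b)$ and $e=b[\diff(a,b)]$, so its value
satisfies~\eqref{eq:sat}. A saturated frame therefore contains a common
term $t$ with that value. The corresponding disjunct contains
$\diff(t,c)=k$, which is the fact that conflicts with $B$.

\section{Related work and Conclusions}\label{sec:related}

\subsection{Amalgamation}

The closest earlier argument is the semantic proof in
\cite[Section~3.1]{BGR12}. It first reduces interpolation to amalgamation
by Bacsich's theorem~\cite{Bac75}, which rests on compactness and diagrams.
It then describes arbitrary models and their embeddings through the
relation of differing at finitely many indexes. Finally it enlarges the two
given models, builds an amalgam, and shows that their images overlap only
in the common substructure. The same method underlies later results for
richer array theories~\cite{GGK21,GGKN22,RR26}.

Our Step~2 is a finite version of that amalgam, where missing entries are
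also copied from a related shared array. The separating index $*$ appears
in \cite[Lemma~4.3]{BGR12}. The saving comes from gluing only the finitely
many arrays of $V_0\cup V_1$, over a saturated frame. No description of
models or embeddings is then needed, and the analysis of overlaps, which is
the longest part of the original proof, reduces to Step~3. Because the
frames come from a finite list, Bacsich's theorem is not needed either, and
the argument is effective as it stands.

\subsection{Interpolation procedures}

The algorithm in \cite[Sections~4--6]{BGR12} has its own correctness proof,
based on completion of rewrite systems and on interpolating metarules. Its
Term Sharing step, which gives shared names to private symbols, is a
precursor of our extensions. Totla and Wies~\cite{TW16} instantiate the
array axioms and call an interpolation procedure for a base theory; they
justify this through a general framework of amalgamation for partial
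models. The iterated $\diff$ terms are theirs, and the fact stated in
Lemma~\ref{lem:diff} is used in various forms in~\cite{TW16,HS18,GGK21}.
Hoenicke and Schindler~\cite{HS18} extract interpolants from SMT
refutations by treating the possible forms of array lemmas. They build on
the weak equivalence graphs of Christ and Hoenicke~\cite{CH15}, from which
we take the graph of Step~1.

Covering the models of $A$ by finitely many formulae, each read off a
model, is the pattern of model-based projection, developed for arrays
in~\cite{KBGM15}. Those projections imply the formula obtained from $A$ by
existentially quantifying the eliminated variables. Our disjuncts need not
do so; they have only the weaker property stated in Lemma~\ref{lem:glue}.

\subsection{Conclusions}

One gluing lemma gives the existence of quantifier-free interpolants for
$\AXDIFF$, an explicit formula for them, and an exponential-time algorithm.
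The gain is in the proof. The algorithm enumerates equality patterns, and
we do not propose it as a practical replacement for procedures guided by a
refutation.

\begin{thebibliography}{99}

\bibitem{Bac75}
P.~D. Bacsich.
Amalgamation properties and interpolation theorems for equational theories.
\emph{Algebra Universalis}, 5:45--55, 1975.

\bibitem{BGR12}
R.~Bruttomesso, S.~Ghilardi, and S.~Ranise.
Quantifier-free interpolation of a theory of arrays.
\emph{Logical Methods in Computer Science}, 8(2:04):1--39, 2012.
arXiv:1204.2386.

\bibitem{BGR14}
R.~Bruttomesso, S.~Ghilardi, and S.~Ranise.
Quantifier-free interpolation in combinations of equality interpolating
theories.
\emph{ACM Transactions on Computational Logic}, 15(1), 2014.

\bibitem{CH15}
J.~Christ and J.~Hoenicke.
Weakly equivalent arrays.
In \emph{FroCoS}, 2015. arXiv:1405.6939.

\bibitem{Cra57}
W.~Craig.
Three uses of the Herbrand--Gentzen theorem in relating model theory and
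proof theory.
\emph{Journal of Symbolic Logic}, 22:269--285, 1957.

\bibitem{GGK21}
S.~Ghilardi, A.~Gianola, and D.~Kapur.
Interpolation and amalgamation for arrays with MaxDiff.
In \emph{FoSSaCS}, 2021. Extended version: arXiv:2010.07082.

\bibitem{GGKN22}
S.~Ghilardi, A.~Gianola, D.~Kapur, and C.~Naso.
General interpolation and strong amalgamation for contiguous arrays.
arXiv:2204.11771, 2022.

\bibitem{HS18}
J.~Hoenicke and T.~Schindler.
Efficient interpolation for the theory of arrays.
In \emph{IJCAR}, 2018. arXiv:1804.07173.

\bibitem{KMZ06}
D.~Kapur, R.~Majumdar, and C.~G. Zarba.
Interpolation for data structures.
In \emph{SIGSOFT FSE}, 2006.

\bibitem{KBGM15}
A.~Komuravelli, N.~Bj{\o}rner, A.~Gurfinkel, and K.~L. McMillan.
Compositional verification of procedural programs using Horn clauses over
integers and arrays.
In \emph{FMCAD}, 2015.

\bibitem{McM03}
K.~L. McMillan.
Interpolation and SAT-based model checking.
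In \emph{CAV}, 2003.

\bibitem{RR26}
R.~Raya and C.~Ringeissen.
Towards quantifier-free interpolation in array languages with unbounded
data specifications.
arXiv:2607.05126, 2026.

\bibitem{TW16}
N.~Totla and T.~Wies.
Complete instantiation-based interpolation.
\emph{Journal of Automated Reasoning}, 57(1):37--65, 2016.
Preliminary version in \emph{POPL}, 2013.

\end{thebibliography}

\end{document}
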